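# Convolution is substitution: a short proof that finite index C\*-inclusions give weak quantum hypergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B\subset A$ be a finite index inclusion of simple unital C\*-algebras. Bakshi, Goswami and Pal proved that $B'\cap A_1$ is a weak quantum hypergroup with a completely positive coproduct, invariant measures and a Haar integral. They also proved that it is a quantum hypergroup when the inclusion is irreducible. We give a short proof of all these statements. It rests on one observation: up to a constant, the convolution $x\star y$ is obtained by substituting $y$ for the Jones projection in $x$.

## 1. Previous work and what is new

The results proved here are Theorems A and B of Bakshi, Goswami and Pal [BGP], restated in Section 2. The hypotheses, structure maps and conclusions are theirs. Our contribution is the proof.

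**Known proofs.** For subfactor planar algebras, Huang, Liu, Palcoux and Wu [HLPW] proved complete positivity of the coproduct pictorially, by factoring it through the 4-box space. For C\*-inclusions, [BGP] carries out this factorization algebraically. It uses $A_3$, the shift isomorphism $B'\cap A_1\to A_1'\cap A_3$, and a conditional expectation onto a copy of $(B'\cap A_1)^{\otimes2}$.

The only proof of Theorem B that I know is the one in [BGP]. It passes through eleven further lemmas and propositions, including a computation of $\Delta(1)$ from a second quasi-basis. It also imports the properties of reflection operators from [BGPS], and the compatibility of convolution with adjoints and reflections from [BGS].

**What is new.**

1. Complete positivity comes from two commuting \*-homomorphisms into $M_n(A_1)$. We need no $A_3$, shift operator, planar algebra or tensor category. The algebra $A_2$ is used only to unwind the two definitions given in terms of the Fourier transform.
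2. The facts about reflection and convolution that we need are proved directly, in place of the citations of [BGPS] and [BGS].
3. The weak unit and counit axioms and the left invariance of the trace are deduced formally from two identities, (9) and (10) below. We never compute $\Delta(1)$ in the reducible case. The right-handed statements follow by symmetry.

**Credit for ideas.** Viewing the second relative commutant as bimodule maps, the substitution product on $(A\otimes_BA)^B$, and evaluation at $1$ as a counit are familiar from the algebraic theory of ring extensions [KS, S]. Our positivity argument is a matrix version of the idea behind Liu's Schur product theorem ([L]; see also [LPW, Theorem 7.1] and [BGS]). Formula (6) is the analogue of $x\mapsto JxJ$ for subfactors [Bi]. No result of these papers is used.

## 2. Setting and statement

Let $B\subset A$ be a unital inclusion of simple unital C\*-algebras with a conditional expectation of index-finite type. Let $E:A\to B$ be the minimal expectation, $\tau=[A:B]_0^{-1}$, and $\lambda_1,\dots,\lambda_n$ a quasi-basis:
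$$a=\sum_i\lambda_iE(\lambda_i^*a)=\sum_iE(a\lambda_i)\lambda_i^*\qquad(a\in A).$$
Let $B\subset A\subset A_1\subset A_2$ be the tower of basic constructions, with Jones projections $e=e_1$ and $e_2$ and dual expectations $E_1,E_2$. Put
$$K=B'\cap A,\qquad H=B'\cap A_1 .$$

### Background

We use the following standard facts of index theory ([W]; they are collected in [BG, §2]).

* The algebra $A_1=\operatorname{span}AeA$ acts faithfully on the right Hilbert $B$-module $A$, whose inner product is $E(a^*b)$. Here $A$ acts by left multiplication and $e$ acts as $E$.
* The projection $e$ commutes with $B$, and $e_2$ commutes with $A$. For $a\in A$ and $x\in A_1$ we have $eae=E(a)e$ and $e_2xe_2=E_1(x)e_2$. Also $E_1(e)=E_2(e_2)=\tau$.
* The algebra $H$ is finite-dimensional, and $\operatorname{tr}=E\circ E_1$ is a faithful tracial state on it.
* Minimality of $E$ is expressed by
$$E(v)=\tau\sum_i\lambda_iv\lambda_i^*\qquad(v\in K).\tag{1}$$

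We write $x[a]\in A$ for the value of the operator $x\in A_1$ at $a\in A$. Right $B$-linearity and the quasi-basis identity give
$$xae=x[a]\,e,\qquad x=\sum_jx[\lambda_j]\,e\lambda_j^*,\qquad E_1(x)=\tau\sum_jx[\lambda_j]\lambda_j^*.\tag{2}$$
The middle formula holds for every right $B$-linear map $x:A\to A$. So $H$ is exactly the algebra of $B$-bimodule maps of $A$.

### The structure maps

The Fourier transform $\mathcal F:H\to A'\cap A_2$ and its inverse are [BG, §§2–3]
$$\mathcal F(x)=\tau^{-3/2}E^{B'\cap A_2}_{A'\cap A_2}(xe_2e)=\tau^{-1/2}\sum_i\lambda_ixe_2e\lambda_i^*,\qquad \mathcal F^{-1}(w)=\tau^{-3/2}E_2(wee_2).$$
Convolution and reflection are defined by
$$x\star y=\mathcal F^{-1}\big(\mathcal F(y)\mathcal F(x)\big),\qquad r(x)=\big(\mathcal F^{-1}(\mathcal F(x)^*)\big)^*.$$
We abbreviate $x\bullet y=\tau^{1/2}\,x\star y$. With $\langle x,y\rangle=\operatorname{tr}(x^*y)$, the structure maps of [BGP] are
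$$\langle\Delta(x),y\otimes z\rangle=\langle x,y\bullet z\rangle,\qquad\varepsilon(x)=\tau^{-1}\operatorname{tr}(ex),\qquad x^\#=r(x^*).$$
Thus $\Delta$ is the Hilbert space adjoint of the map $\mu:H\otimes H\to H$ given by $\mu(x\otimes y)=x\bullet y$.

### The axioms

Write $\Delta(x)=x_{(1)}\otimes x_{(2)}$, with summation understood, and let $\Pi$ be the flip. A *weak quantum hypergroup* [BGP] is a unital C\*-algebra with maps $\Delta,\varepsilon,\#$ satisfying the following.

* **(W1)** $\Delta$ is coassociative with counit $\varepsilon$, positive and \*-preserving.
* **(W2)** $\#$ is an antilinear multiplicative involution commuting with $*$, and $\Delta\circ\#=\Pi\circ(\#\otimes\#)\circ\Delta$.
* **(W3)** $(\mathrm{id}\otimes\Delta)\Delta(1)=(\Delta(1)\otimes1)(1\otimes\Delta(1))=(1\otimes\Delta(1))(\Delta(1)\otimes1)$.
* **(W4)** $\varepsilon(xyz)=\varepsilon(xy_{(2)})\varepsilon(y_{(1)}z)=\varepsilon(xy_{(1)})\varepsilon(y_{(2)}z)$.

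It is a *quantum hypergroup* in the sense of [CV] if moreover $\Delta(1)=1\otimes1$ and $\varepsilon$ is multiplicative.

Put $\varepsilon^t(x)=\varepsilon(1_{(1)}x)1_{(2)}$ and $\varepsilon^s(x)=1_{(1)}\varepsilon(x1_{(2)})$. A functional $\phi$ is a *normalized left-invariant measure* if
$$(\mathrm{id}\otimes\phi)\Delta=(\varepsilon^t\otimes\phi)\Delta,\qquad(\mathrm{id}\otimes\phi)\Delta(1)=1,$$
and a *normalized right-invariant measure* if
$$(\phi\otimes\mathrm{id})\Delta=(\phi\otimes\varepsilon^s)\Delta,\qquad(\phi\otimes\mathrm{id})\Delta(1)=1.$$
An element $h$ is a *Haar integral* if $xh=\varepsilon^t(x)h$ and $hx=h\varepsilon^s(x)$ for all $x$, and $\varepsilon^t(h)=\varepsilon^s(h)=1$.

**Theorem A.** *The map $\Delta$ is completely positive.*

**Theorem B.** *The quadruple $(H,\Delta,\varepsilon,\#)$ is a weak quantum hypergroup. The trace is a normalized left- and right-invariant measure, and $e$ is a Haar integral. If $B'\cap A=\mathbb C$, then $H$ is a quantum hypergroup.*

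## 3. Substitution and complete positivity

**Lemma 1.** *Let $x,y\in H$, and write $x=\sum_ka_keb_k$ in any way, with $a_k,b_k\in A$. Then*
$$x\bullet y=\tau\sum_ka_k\,y\,b_k.\tag{3}$$

*Proof.* We have $e\lambda_i^*e=E(\lambda_i^*)e$ and $\sum_i\lambda_iE(\lambda_i^*)=1$, and $xe_2$ commutes with $B$. Hence
$$\mathcal F(x)ee_2=\tau^{-1/2}xe_2ee_2=\tau^{1/2}xe_2 .$$
Use this first for $x$ and then for $y$. Since $\mathcal F(y)$ and $e_2$ commute with $A$,
$$\mathcal F(y)\mathcal F(x)ee_2=\tau^{1/2}\sum_ka_k\,\mathcal F(y)ee_2\,b_k=\tau\sum_ka_k\,ye_2\,b_k .$$
Applying $\tau^{-1}E_2$ gives (3). ∎

In particular, for $x,y\in H$ and $v,w\in K$,
$$e\bullet x=x\bullet e=\tau x,\qquad(vxw)\bullet y=v(x\bullet y)w,\qquad x\bullet1=E_1(x).\tag{4}$$

**Proof of Theorem A.** For $x\in H$ let $x_{ij}=E(\lambda_i^*\,x[\lambda_j])\in B$ be its matrix coefficients. The definition of the adjoint and the quasi-basis identity give
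$$(x^*)_{ij}=(x_{ji})^*,\qquad(xx')_{ij}=\sum_kx_{ik}x'_{kj},\qquad x=\sum_{i,j}\lambda_ix_{ij}\,e\lambda_j^* .$$
So $x\mapsto(x_{ij})$ is a \*-homomorphism $H\to M_n(B)$. Its range commutes with $\operatorname{diag}(y,\dots,y)$ for every $y\in H$, because $H$ commutes with $B$. Therefore $\pi(x\otimes y)=(x_{ij}y)_{i,j}$ defines a \*-homomorphism $\pi:H\otimes H\to M_n(A_1)$. If $\Lambda$ is the row $(\lambda_1,\dots,\lambda_n)$, Lemma 1 says
$$\mu=\tau\,\Lambda\,\pi(\cdot)\,\Lambda^*.\tag{5}$$
Thus $\mu$ is completely positive.

The same then holds for its adjoint $\Delta$. For positive $X\in M_m(H)$ and $Y\in M_m(H\otimes H)$, the trace inner products satisfy
$$\langle(\mathrm{id}_m\otimes\Delta)X,\,Y\rangle=\langle X,\,(\mathrm{id}_m\otimes\mu)Y\rangle\ge0 .$$
The positive cone of a finite-dimensional C\*-algebra is self-dual for any faithful trace, so $(\mathrm{id}_m\otimes\Delta)X\ge0$. ∎

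## 4. The involution

**Lemma 2.** *For $x\in H$ and $a\in A$,*
$$x^\#[a]=x[a^*]^*.\tag{6}$$
*In particular, $\#$ is an antilinear multiplicative involution fixing $1$ and $e$. Moreover,*
$$(x\bullet y)^\#=y^\#\bullet x^\#,\qquad\operatorname{tr}(x^\#)=\overline{\operatorname{tr}(x)},\qquad(x^*)^\#=(x^\#)^*.\tag{7}$$

*Proof.* By (2), $e\lambda_ix^*=(x\lambda_i^*e)^*=e\,x[\lambda_i^*]^*$. So the definition of $\#$ reads
$$x^\#=\tau^{-2}\sum_iE_2\big(e_2\,(e\lambda_ix^*)\,e_2\,e\lambda_i^*\big)=\sum_ix[\lambda_i^*]^*\,e\lambda_i^* .$$
This is the expansion (2) of the bimodule map $a\mapsto x[a^*]^*$, which proves (6).

Next, (2) and (3) give the first line below, and (1) and (2) give the second:
$$\begin{aligned}(x\bullet y)[a]&=\tau\sum_ix[\lambda_i]\,y[\lambda_i^*a]=\tau\sum_{i,j}x[\lambda_i]\,E(\lambda_i^*a\lambda_j)\,y[\lambda_j^*],\\ \operatorname{tr}(x)1&=\tau\sum_i\lambda_iE_1(x\lambda_i^*)=\tau^2\sum_{i,j}\lambda_i\,x[\lambda_i^*\lambda_j]\,\lambda_j^* .\end{aligned}$$
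Take adjoints of the two double sums and interchange $i$ and $j$. By (6), the results are $(y^\#\bullet x^\#)[a^*]$ and $\operatorname{tr}(x^\#)1$. This proves the first two identities in (7).

Finally, $r(x)=(x^*)^\#$, so (6) and the definition of the adjoint give
$$E(a\,x[b])=E(r(x)[a]\,b),\qquad\text{that is,}\qquad eax=e\;r(x)[a].$$
For $y=\sum_ka_keb_k\in H$, using this twice yields
$$\operatorname{tr}(yx)=\tau\sum_kE\big(a_k\,r(x)[b_k]\big)=\tau\sum_kE\big(r^2(x)[a_k]\,b_k\big)=\operatorname{tr}\big(r^2(x)\,y\big).\tag{8}$$
Since $\operatorname{tr}$ is a faithful trace, $r^2=\mathrm{id}$. As $r=\#\circ*$, the involutions $\#$ and $*$ commute. ∎

## 5. Proof of Theorem B

**Step 1: (W1) and (W2).** The product $\bullet$ is associative, since up to a scalar it is the opposite product of $A'\cap A_2$ transported by $\mathcal F$. Its unit is $\tau^{-1}e$, by (4). Taking Hilbert space adjoints shows that $\Delta$ is coassociative with counit $\langle\tau^{-1}e,\cdot\,\rangle=\varepsilon$. By Theorem A, $\Delta$ is positive, hence \*-preserving. This is (W1).

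By Lemma 2, $\langle x^\#,y^\#\rangle=\overline{\langle x,y\rangle}$. Therefore
$$\langle\Delta(x^\#),y\otimes z\rangle=\overline{\langle x,z^\#\bullet y^\#\rangle}=\langle x_{(2)}^\#\otimes x_{(1)}^\#,\,y\otimes z\rangle .$$
Together with Lemma 2, this is (W2).

We also take adjoints of the last two identities in (4). The adjoint of $x\mapsto v^*xw^*$ is $x\mapsto vxw$. The map $E_1|_H$ is self-adjoint, being the orthogonal projection onto $K$. Hence
$$\Delta(vxw)=(v\otimes1)\,\Delta(x)\,(w\otimes1)\qquad(v,w\in K),\tag{9}$$
$$(\mathrm{id}\otimes\operatorname{tr})\Delta=E_1|_H.\tag{10}$$

**Step 2: (W3).** By (10) and coassociativity,
$$\Delta(1)=\Delta(E_1(1))=(\Delta\otimes\operatorname{tr})\Delta(1)=(\mathrm{id}\otimes E_1)\Delta(1)\in H\otimes K.\tag{11}$$
For $v\in K$, (9) gives $\Delta(v)=(v\otimes1)\Delta(1)=\Delta(1)(v\otimes1)$. Applying this to the second leg of $\Delta(1)$ gives (W3).

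**Step 3: (W4).** Let $z\in H$. Since $z$ is a bimodule map, $z[1]$ lies in $K$. By (2), $ze=z[1]\,e$, so $\varepsilon(uz)=\varepsilon(u\cdot z[1])$ for all $u\in H$. By (9) and the counit property,
$$\varepsilon(y_{(1)}z)\,y_{(2)}=(\varepsilon\otimes\mathrm{id})\Delta(y\cdot z[1])=y\cdot z[1].\tag{12}$$
Multiply on the left by $x$ and apply $\varepsilon$:
$$\varepsilon(xy_{(2)})\,\varepsilon(y_{(1)}z)=\varepsilon(xy\cdot z[1])=\varepsilon(xyz).$$
For the other equality in (W4), apply this to $(z^*,y^*,x^*)$ and take complex conjugates, using that $\Delta$ and $\varepsilon$ are \*-preserving. Thus $H$ is a weak quantum hypergroup.

**Step 4: measures and the integral.** Setting $y=1$ in (12) gives $\varepsilon^t(z)=z[1]$. Hence
$$ze=\varepsilon^t(z)e,\qquad\varepsilon^t(e)=1,\qquad\varepsilon^t|_K=\mathrm{id}.\tag{13}$$
By (10), the map $(\mathrm{id}\otimes\operatorname{tr})\Delta$ is unital and has range $K$, which $\varepsilon^t$ fixes pointwise. So $\operatorname{tr}$ is a normalized left-invariant measure.

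The map $r=\#\circ*$ exchanges left and right. By Lemma 2 it is a linear anti-automorphism preserving $1$, $e$ and $\operatorname{tr}$, and hence $\varepsilon$. By Step 1, $\Delta r=\Pi(r\otimes r)\Delta$. In particular $\Delta(1)=r(1_{(2)})\otimes r(1_{(1)})$, so
$$\varepsilon^s(r(x))=r(1_{(2)})\,\varepsilon\big(r(1_{(1)}x)\big)=r(\varepsilon^t(x)).$$
Applying $r$ to (13) and (10) therefore gives
$$ez=e\,\varepsilon^s(z),\qquad\varepsilon^s(e)=1,\qquad\varepsilon^s|_{r(K)}=\mathrm{id},\qquad(\operatorname{tr}\otimes\mathrm{id})\Delta=rE_1r .$$
So $e$ is a Haar integral, and $\operatorname{tr}$ is also a normalized right-invariant measure.

**Step 5: the irreducible case.** Suppose $K=\mathbb C$. By (11), $\Delta(1)=u\otimes1$ for some $u\in H$, and (10) gives $u=1$. Then (W4) with $y=1$ reads $\varepsilon(xz)=\varepsilon(x)\varepsilon(z)$. So $H$ is a quantum hypergroup. ∎

## 6. Two remarks

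Neither remark is needed for Theorems A and B.

**The trace property also follows from (1).** We quoted that $\operatorname{tr}$ is tracial on $H$, a fact usually derived from the multiplicativity of the minimal index. It was not used in proving (8) or the identity $\operatorname{tr}(x^\#)=\overline{\operatorname{tr}(x)}$, and these two imply it.

Put $\sigma=r^2$. Applying $\#$ inside the traces in (8) and using faithfulness gives $\#\sigma\#=\sigma$. On the other hand, $r=\#\circ*$ gives $\#\sigma\#=\sigma^{-1}$. So $\sigma^2=\mathrm{id}$. By (8), $\operatorname{tr}(\sigma(x)x^*)=\operatorname{tr}(x^*x)>0$ for $x\ne0$, so $-1$ is not an eigenvalue of $\sigma$. Hence $\sigma=\mathrm{id}$, and (8) is the trace property.

**Comparison with the Nikshych–Vainerman coproduct.** Following [NV], the paper [BGP] pairs $H$ with $A'\cap A_2$ by $(x,w)=d\tau^{-2}EE_1E_2(xe_2ew)$, for a certain constant $d>0$. The formula for $\mathcal F^{-1}$ gives $(x,\mathcal F(y)^*)=d\tau^{-1/2}\langle y,x\rangle$. Since $\mathcal F(y)^*\mathcal F(z)^*=\mathcal F(y\star z)^*$,
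$$\big(x,\mathcal F(y)^*\mathcal F(z)^*\big)=d\tau^{-1}\langle y\otimes z,\Delta(x)\rangle=d^{-1}\big(x_{(1)},\mathcal F(y)^*\big)\big(x_{(2)},\mathcal F(z)^*\big).$$
So the coproduct on $H$ dual to the product of $A'\cap A_2$ is $d^{-1}\Delta$, with counit $d\varepsilon$. This is the identification by which [BGP] relates its construction to the depth two theory.
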